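# Generating a Gray code for charm bracelets, and for the orbits of any small permutation group, in constant amortized time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word is canonical for a permutation group $G$ if no element of $G$ rearranges it into a lexicographically larger word. We prove that if $G$ has degree $n$ and order at most $2^{\sqrt n/(50\log n)}$, then its canonical words over any finite alphabet can be generated in constant amortized time and polynomial space. They are listed as a cyclic Gray code in which successive words differ in at most three positions. This settles a problem of Đoković, Kotsireas, Recoskie and Sawada on charm bracelets, for which $O(n^3)$ amortized time was known. We also obtain constant amortized time for unlabeled necklaces over any fixed alphabet, uniform hypergraphs and classes of Boolean functions. For groups of unrestricted order, we list the canonical words with polynomial delay, using exponential space.

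**Keywords:** charm bracelets, permutation groups, orderly generation, combinatorial Gray code, switching lemma

## 1. Introduction

Let a group $G$ permute the positions of the words of length $n$. A word is *canonical* if it is the lexicographically largest in its orbit. For example, index the positions by $\mathbb Z_n$ and let $G$ consist of the maps $j\mapsto a+dj$ with $\gcd(d,n)=1$. The orbits are called *charm bracelets*. For $n=7$ there are ten binary ones, with canonical words
$$0000000,\ 1000000,\ 1100000,\ 1101000,\ 1110000,\ 1110100,\ 1111000,\ 1111100,\ 1111110,\ 1111111.$$
The word $1011000$ is not canonical, since $j\mapsto 3-j$ turns it into $1101000$. The numbers of binary charm bracelets for $n=1,\dots,7$ are $2,3,4,6,6,13,10$ (sequence A002729 of the OEIS).

Keeping only $d=1$ gives necklaces, and keeping $d=\pm1$ gives bracelets. Both can be generated in constant amortized time (CAT) [22, 23]. Đoković, Kotsireas, Recoskie and Sawada [8] generated charm bracelets in $O(n^3)$ amortized time, and applied them to construct periodic Golay pairs. They named a CAT algorithm as the goal, judged it to be very difficult, and asked for any improvement on their bound.

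### 1.1 Our contributions

We give such an algorithm. It uses nothing about the group except its order. Whenever
$$\log|G|\le \frac{\sqrt n}{50\log n},$$
it generates the canonical words in constant amortized time and polynomial space (Theorem 5.3). The algorithm is deterministic, and its constant depends neither on $G$ nor on the alphabet. The listing is a cyclic Gray code with at most three changes between successive words. Over a fixed alphabet, the group may also permute the letters, although we then lose the Gray code property (Theorem 4.3).

Our starting point is the work of Burcsi, Fici, Lipták, Raman and Sawada [6] on prefix normal words. They view their language as a subtree of a simple computation tree, which yields a Gray code, and they traverse it with an oracle whose cost is the length of a *critical prefix*. Their key observation is that words with a long critical prefix are much rarer than words of the language, so they hardly affect the amortized cost.

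Canonical words also form a subtree, and they have density at least $1/|G|$. The comparison of $x$ with $gx$ has a critical prefix too, and the same observation lets us cut it off after $O(\sqrt n/\log n)$ tests. However, there are now $|G|$ comparisons per word. We show that, because all of them are short, one run through the group can certify exponentially many words at once.

Our second result has no restriction on $|G|$. The canonical words of any permutation group, given by generators, can be listed with polynomial delay, either lexicographically or as a Gray code (Theorem 3.1). This algorithm stores its output. For the ten words above, its Gray code is
$$0000000,\ 1100000,\ 1101000,\ 1110100,\ 1111000,\ 1111110,\ 1111111,\ 1111100,\ 1110000,\ 1000000.$$

The CAT results are asymptotic. Their constants are very large, and they include an exponential preprocessing phase. We make no claim of practical speed.

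### 1.2 Related work

The CAT algorithms that we know for words under a group action exploit the structure of that action. Besides [22, 23], they include the algorithm of Cattell et al. [7] for binary unlabeled necklaces and the recent colexicographic algorithm of Gabrić and Sawada [10]. Multidimensional necklaces have been generated in linear time per object [1], and unlabeled graphs with polynomial delay [11].

For general groups, the standard methods are the orderly generation of Read [21] and Faradžev [9], developed further in [5, 18], and McKay's canonical augmentation [16]. They test every object that they output. Finding the largest word of an orbit is NP-hard [4], while other canonical forms are computable in quasipolynomial time [3]. Schmalz's ladder method [24] replaces such tests by tables. Ramon and Nijssen [19] used stored information to list monotone graph classes with polynomial delay. Section 3 builds on these two works. What it adds is a depth-first organization of the tables, which gives the lexicographic and Gray code orders for every group.

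Lemma 4.2 is a switching lemma in the sense of Håstad [12]. We prove it by Razborov's encoding argument [20], with Kelley's observation [14] that the free positions need only limited independence. Impagliazzo, Matthews and Paturi [13] used switching lemmas to partition solution sets into subcubes. Shortening lexicographic comparisons is common in symmetry breaking for satisfiability [2].

### 1.3 Overview

Section 2 fixes the notation and bounds the number of words with a long critical prefix. Section 3 treats arbitrary groups. In Section 4 we partition the canonical words of a small group into boxes, and in Section 5 we link the boxes into a Gray code. Section 6 gives applications, and Section 7 lists open problems.

## 2. Preliminaries

Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. Words in $\Sigma^n$ are compared lexicographically, and logarithms are binary. The *weight* $|x|$ is the sum of the letters of $x$. We write $x\pm e_p$ for the word obtained by raising or lowering the letter $x_p$ by one, and call this a *step*. A *cyclic 3-Gray code* is a listing in which successive words, including the last and the first, are at most three steps apart.

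A *symmetry* $g$ is given by a permutation $\sigma$ of the positions and permutations $\pi_1,\dots,\pi_n$ of $\Sigma$. It acts by $(gx)_i=\pi_i(x_{\sigma(i)})$. It is *positional* if every $\pi_i$ is the identity. In that case $g(p)$ denotes the position to which $g$ moves the letter at $p$.

Throughout, $G$ is a group of symmetries given by polynomially many generators. If $G$ is positional, then $q$ is arbitrary and we put $\kappa=1$. Otherwise $q$ is regarded as a constant and we put $\kappa=q$.

We use a RAM in which a letter or a position fits in one cell. The current word is held in an array, and the time for printing it is not counted. We need the following standard facts [26]. In polynomial time, one can compute the orbit of a position, elements realizing that orbit, and the stabilizer of the position. One can also reduce a generating set to polynomial size. The elements of $G$ can be listed in a fixed order, in polynomial space and polynomial time per element.

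### 2.1 Canonical words

Let $\operatorname{can}(x)$ be the largest word in the orbit of $x$, and let $N$ be the number of canonical words. Then $N\ge q^n/|G|$. For $x\ne0^n$, let $\operatorname{par}(x)$ be obtained by lowering the last nonzero letter of $x$ by one.

**Lemma 2.1** (cf. [9, 21]). *Let $G$ be positional.*

1. *If $z_r>0$, then $\operatorname{can}(z-e_r)<\operatorname{can}(z)$.*
2. *If $x\neq 0^n$ is canonical, then so is $\operatorname{par}(x)$.*

*Proof.* For every $g\in G$, the word $gz$ arises from $g(z-e_r)$ by raising a letter. This proves (1).

For (2), let $u=\operatorname{par}(x)=x-e_j$. Suppose that $gu>u$, with the first difference at position $i$. Since $u$ is zero after position $j$, the case $i\ge j$ would give $|gu|>|u|$, which is impossible. So $i<j$, and then $gx>gu>x$, a contradiction. ∎

Thus, for positional $G$, the canonical words form a tree $T_G$ with root $0^n$ and parent function $\operatorname{par}$. The next lemma is Sekanina's construction [25]; see also [17].

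**Lemma 2.2.** *Consider a rooted tree of words in which every word is one step from its parent. Traverse it depth first, visiting nodes of even depth on entry and nodes of odd depth on exit. The visits form a cyclic 3-Gray code.*

*Proof.* Entering a node is followed by entering a child or leaving the node. Leaving a node is followed by entering a sibling or leaving the parent. In each case exactly one of the two events is a visit, so there is exactly one event between successive visits.

If that event enters $v$, then the earlier visit is to the parent or a sibling of $v$, and the later one is to $v$ or a child of $v$. These are at distance at most three. The case of leaving $v$ is symmetric. Finally, the first visit is to the root, and the last is to a child of the root. ∎

### 2.2 Critical prefix length

Fix a symmetry $g$, and let $E_i$ be the equation $x_i=(gx)_i$. It involves only the positions $i$ and $\sigma(i)$. Call $i$ *idle* if it is the largest element of its cycle in $\sigma$ and $E_i$ follows from the other equations of that cycle. Call $i$ *active* otherwise.

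The other equations of a cycle express all of its letters in terms of $x_i$. So $E_i$ says that $x_i$ is fixed by a certain permutation of $\Sigma$, and $i$ is idle exactly when that permutation is the identity. If $gx\neq x$, then their first difference occurs at an active index.

**Definition 2.3.** The *critical prefix length* $cr_g(x)$ is the number of active indices up to and including the first difference between $x$ and $gx$. If $gx=x$, it is the number of all active indices.

**Lemma 2.4.** *For every $g\in G$ and every integer $\ell\ge0$, at most $2^{-\ell}q^n$ words satisfy $cr_g(x)>\kappa\ell$.*

*Proof.* Such a word satisfies $E_i$ for the first $\kappa\ell$ active indices $i$. Impose these equations in increasing order.

If $i$ is not the largest element of its cycle, then the pairs $\{j,\sigma(j)\}$ imposed in that cycle, including the new one, form disjoint paths. So $E_i$ divides the number of solutions by $q$. If $i$ is the largest, then the other equations of its cycle have been imposed, and $E_i$ excludes at least one of the $q$ values of $x_i$.

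The second case does not occur for positional $g$, so there each equation at least halves the number of solutions. In general, each equation multiplies it by at most $1-1/q$, and $(1-1/q)^q\le1/2$. ∎

## 3. A Simple Generation Algorithm for Arbitrary Groups

**Theorem 3.1.** *The canonical words of any positional group can be generated with delay polynomial in $n$ and $q$, either in increasing order or as a cyclic 3-Gray code. The space used is $N\cdot(nq)^{O(1)}$.*

*Proof.* We traverse $T_G$ depth first. At a node $x$ we test the candidates $x+e_p$, where $p$ runs from $n$ down to the last nonzero position of $x$ (down to $1$ at the root). In the tree of all words, this preorder is the lexicographic order. By Lemma 2.1(2), we skip no canonical word. So, when a candidate $z$ is tested, the set $F$ of words found so far consists of all canonical words smaller than $z$.

We keep the following data in a trie:

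- for each $u\in F$, generators of its stabilizer $G_u$;
- for each $u\in F$ and each $s$ with $\operatorname{can}(u+e_s)\in F$, an element $\tau(u,s)\in G$ that maps $u+e_s$ to $\operatorname{can}(u+e_s)$.

Initially $F=\{0^n\}$, and $\tau$ has no entries.

*Lookup.* Given a word $y$, build it from $0^n$ by $|y|$ steps. Maintain an element $g$ that maps the current word to its canonical form $u$. A step at position $p$ replaces $g$ by $\tau(u,g(p))\,g$, and the lookup fails if this entry is missing. By Lemma 2.1(1), the successive canonical forms increase. Hence the lookup succeeds exactly when $\operatorname{can}(y)\in F$.

*Testing $z$.* Look up $z-e_r$ for every $r$ with $z_r>0$. If some lookup fails, then $\operatorname{can}(z)>\operatorname{can}(z-e_r)\ge z$, and we reject $z$. Otherwise we obtain $g_r\in G$ such that $u_r=g_r(z-e_r)$ lies in $F$. Let $O_r$ be the orbit of the position $g_r(r)$ under $G_{u_r}$. We claim that, for any canonical word $u$ and any position $s$,
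$$u+e_s\text{ is in the orbit of }z\iff u=u_r\text{ and }s\in O_r\text{ for some }r. \tag{1}$$
If $k\in G_{u_r}$ maps $g_r(r)$ to $s$, then $kg_rz=u_r+e_s$. Conversely, suppose that $hz=u+e_s$, and put $r=h^{-1}(s)$. Then $h(z-e_r)=u$, so $u=u_r$. Moreover, $hg_r^{-1}$ lies in $G_u$ and maps $g_r(r)$ to $s$. This proves (1).

By Lemma 2.1(2), $\operatorname{can}(z)$ has the form $u+e_s$ with $u$ canonical. So it is the largest of the words $u_r+e_s$ with $s\in O_r$, and this decides whether $z$ is canonical.

*Updating.* Suppose that $z=x+e_p$ is accepted. By (1), the new entries of $\tau$ are $\tau(u_r,s)=(kg_r)^{-1}$ for $s\in O_r$, with $k$ as above.

It remains to find $G_z$. The position $p$ has the same stabilizer in $G_z$ as in $G_x$. The proof of (1), applied with $u=x$ and $s=p$, shows that some element of $G_z$ maps $r$ to $p$ exactly when $u_r=x$ and $p\in O_r$. It also provides such an element. These elements, together with the stabilizer of $p$, generate $G_z$. We reduce them to a generating set of polynomial size.

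Each candidate takes polynomial time, each node has at most $n$ candidates, and the depth is less than $qn$. Visiting nodes on entry gives increasing order, and Lemma 2.2 gives the Gray code. In both cases the delay is polynomial. ∎

## 4. Boxes and Combinatorial Generation

Constant amortized time leaves no room for testing the words one by one. In this section and the next, we assume that
$$\log|G|\le\frac{\sqrt n}{50\,\kappa\log n}. \tag{2}$$
We may also assume that $n$ exceeds any given constant. Indeed, for bounded $n$ the group has bounded order. Then each word can be tested in constant time and $N=\Theta(q^n)$, so testing all words, or traversing $T_G$, takes $O(N)$ time.

Choose a prime $m$ with $\sqrt n/2\le m\le\sqrt n$, and put
$$D=\left\lfloor\frac{\sqrt n}{20\,\kappa\log n}\right\rfloor,\qquad L=4\kappa D,\qquad t=D+2L.$$
For large $n$ we have
$$|G|\le2^{D/2},\qquad D\le \frac m{100},\qquad \frac{16L}{m}\le\frac1{16},\qquad t\le m,\qquad m^t\le2^{0.45m}. \tag{3}$$
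The last bound holds because $t\log m\le\frac92\kappa D\log n\le\frac9{40}\sqrt n$.

We call a running time *negligible* if it is at most $2^{-D}n^{O(1)}q^n$. Since $N\ge2^{-D/2}q^n$, and $2^{D/2}$ grows faster than any polynomial in $n$, negligible times are $o(N)$.

For $g\in G$, the *window* $K_g$ consists of the positions $i$ and $\sigma(i)$, where $i$ ranges over the first $L$ active indices (or all of them, if there are fewer). Thus $|K_g|\le2L$. We say that:

- $g$ *refutes* $x$ if $cr_g(x)\le L$ and $gx>x$;
- $g$ *stalls* on $x$ if $cr_g(x)>L$;
- $g$ *objects* to $x$ if it refutes $x$ or stalls on $x$.

Each of these properties depends only on the letters of $x$ in $K_g$. A refuted word is not canonical. A word to which no element objects is canonical.

Group the letters into pairs $\{0,1\},\{2,3\},\dots$. If $q$ is odd, the even letter $q-1$ stays unpaired. A *box* is a set of words $A_1\times\dots\times A_n$ in which each $A_p$ is a single letter or one of these pairs. In the second case, position $p$ is *open*.

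Let $B$ be a set of $m$ positions, to be chosen below. Put two words in the same *frame* if they agree outside $B$ and have the same value of $\lfloor x_p/2\rfloor$ for every $p\in B$. The frames are boxes that partition $\Sigma^n$. For binary words, a frame simply fixes all bits outside $B$. Since $\lceil q/2\rceil\le 2q/3$, the number of frames is at most
$$(2/3)^mq^n\le2^{-0.58m}q^n. \tag{4}$$

Each frame is the root of a *splitting tree*, whose nodes are boxes. The *level* of a node is the number of positions that are open in the frame but not in the node. A node $R$ is treated by the first of the following rules that applies.

1. If its level is at least $D$, then $R$ is a *deep* leaf.
2. If no element of $G$ objects to any word of $R$, then $R$ is an *accepting* leaf.
3. Otherwise, let $g$ be the first element of $G$ that objects to some word of $R$. Let $S$ be the set of open positions of $R$ in $K_g$.
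   - If $S\ne\emptyset$, the children of $R$ are the $2^{|S|}$ boxes obtained by fixing the letters in $S$.
   - If $S=\emptyset$, then $g$ refutes all words of $R$ or stalls on all of them. Accordingly, $R$ is a *rejecting* or a *stalled* leaf.

A frame is *heavy* if its tree has a deep or stalled leaf, and *light* otherwise. The accepting leaves of a light frame partition its canonical words.

**Lemma 4.1.** *In time $2^{3D/2}n^{O(1)}$ and polynomial space, one can decide whether a frame is light and, if so, list its accepting leaves.*

*Proof.* The nodes of level $d$ are disjoint, and each contains a fraction $2^{-d}$ of the frame. So fewer than $2^D$ nodes have level below $D$. We explore these depth first, and stop as soon as a deep or stalled leaf would be created.

At each node we run through the at most $2^{D/2}$ elements of $G$. An element objects to some word of the node exactly when one of at most $L+1$ systems is solvable: one for each possible first difference, and one for stalling. Each system consists of equations $E_i$ and at most one inequality $x_i<(gx)_i$. Each constraint involves at most two unknowns, and each unknown has at most two values. So the system is an instance of 2-SAT, and is solved in polynomial time. ∎

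**Lemma 4.2.** *In negligible time and polynomial space, one can find a set $B$ for which the heavy frames contain at most $2\cdot2^{-5D/2}q^n$ words in total.*

*Proof.* Identify $m^2$ of the positions with $\mathbb F_m\times\mathbb F_m$. Let $B=\{(i,f(i)):i\in\mathbb F_m\}$, where $f$ is a uniformly random polynomial of degree less than $t$. Any $t$ values of $f$ are independent and uniform. Hence, for every set $S$ of $d\le t$ positions,
$$\Pr[S\subseteq B]\le m^{-d}. \tag{5}$$

*Stalled leaves.* By Lemma 2.4 with $\ell=4D$, at most $|G|2^{-4D}q^n$ words make some element stall. A stalled leaf consists of such words, and it contains at least a fraction $2^{-D}$ of its frame. So, for every $B$, the frames with a stalled leaf contain at most $|G|2^{-3D}q^n$ words.

*Deep leaves.* A deep leaf has a level $d$ with $D\le d<t$. Let $W_d$ be the total number of words in the frames that have a deep leaf of level $d$.

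Take such a frame $R_0$, and a path $R_0\supset R_1\supset\dots\supset R_s$ to such a leaf. Let $g_j$ and $S_j$ be the element and the set used to split $R_{j-1}$. The sets $S_j$ are disjoint subsets of $B$, of total size $d$. Choose a word of $R_{j-1}$ to which $g_j$ objects, and let $\alpha_j$ be its restriction to $S_j$. Then $g_j$ objects to every word of $R_{j-1}$ that carries $\alpha_j$ on $S_j$. Exactly $2^{-d}|R_0|$ words $x\in R_0$ carry $\alpha_j$ on $S_j$ for all $j$.

We describe the path by a string $a$ with one entry for each position of $S_1$, then for each position of $S_2$, and so on. The entry for $p\in S_j$ records three things:

- the rank of $p$ in $K_{g_j}$;
- the parity of the letter of $R_s$ at $p$;
- whether $p$ is the last position of $S_j$.

There are at most $(8L)^d$ such strings.

We claim that any one of the words $x$, together with $a$, determines $S_1\cup\dots\cup S_s$ *without knowledge of $B$*. Let $x^{(j)}$ be $x$ with the letters in $S_1\cup\dots\cup S_j$ replaced by those of $R_s$, so that $x^{(0)}=x$. Then $x^{(j-1)}$ lies in $R_{j-1}$ and carries $\alpha_j$. So $g_j$ objects to it, and by rule 3 no earlier element does. Thus $x^{(j-1)}$ determines $g_j$. The string $a$ then gives $S_j$ and, since the letters change only within their pairs, also $x^{(j)}$. The claim follows by induction.

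This decoding defines a partial function $(x,a)\mapsto S(x,a)$ that does not depend on $B$. Different frames contribute different words $x$. Therefore
$$2^{-d}W_d\le\bigl|\{(x,a): |S(x,a)|=d\text{ and }S(x,a)\subseteq B\}\bigr|.$$
Taking expectations and using (5) and (3), we get
$$\mathbb E[W_d]\le(16L/m)^dq^n\le2^{-4d}q^n.$$
The sum of these bounds over $d\ge D$ is at most $2^{-3D}q^n$.

*Finding $B$.* The expected number of words in heavy frames is thus at most $(|G|+1)2^{-3D}q^n\le2\cdot2^{-5D/2}q^n$. We compute this number for each of the $m^t$ polynomials, and keep the best one. By (3), (4) and Lemma 4.1, the time needed is at most
$$2^{0.45m}\cdot2^{-0.58m}q^n\cdot2^{3D/2}n^{O(1)},$$
which is negligible because $D\le m/100$. ∎

From now on, $B$ is the set found in Lemma 4.2.

**Theorem 4.3.** *The canonical words of any group of symmetries satisfying (2) can be generated in constant amortized time and polynomial space.*

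*Proof.* Find $B$, and classify each frame by Lemma 4.1. By (4), this takes negligible time.

In a heavy frame, test every word against every element of $G$. By Lemma 4.2, the total time for this is $2^{-5D/2}q^n\cdot2^{D/2}n^{O(1)}$, which is negligible.

In a light frame, list each accepting leaf by running a binary counter on its open positions. Setting up the counters takes negligible time in total, and running them takes constant amortized time per word. ∎

## 5. A Gray Code for Canonical Words

Let $G$ now be positional. A traversal of $T_G$ gives a Gray code, but it moves between boxes too often to be fast. We replace $T_G$ by a tree that stays inside a box for as long as possible.

A *cell* is an accepting leaf of a light frame, or a single canonical word of a heavy frame. The cells partition the canonical words. The *base* of a cell is its word with even letters in all open positions.

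For a canonical word $x\ne0^n$, define $\operatorname{par}^*(x)$ as follows.

- If $x$ is the base of its cell, then $\operatorname{par}^*(x)=\operatorname{par}(x)$.
- Otherwise, lower the last odd letter of $x$ that lies in an open position of its cell.

In both cases $\operatorname{par}^*(x)$ is canonical, by Lemma 2.1(2) in the first case, and its weight is $|x|-1$. So $\operatorname{par}^*$ defines a tree $T^*$ on the canonical words, with root $0^n$, in which depth equals weight.

### 5.1 A More Efficient Traversal

A frame $R'\neq R$ lies *above* the frame $R$ if it contains $x+e_p$ for some $x\in R$ and some $p$. The position $p$ and either frame determine the other frame. So each frame has at most $n$ frames above it, and lies above at most $n$ frames. Moreover $|R|\le2|R'|$, because $R'$ has at most one open position fewer than $R$.

Call a canonical word *plain* if both of the following hold:

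- it has more than $D$ odd letters in $B$;
- its frame and all frames above it are light.

**Lemma 5.1.** *Let $x$ be plain, and let $f_1<\dots<f_h$ be the open positions of its cell. Then $x_{f_i}$ is odd for some $i$. For the largest such $i$, the children of $x$ in $T^*$ are exactly the words $x+e_{f_j}$ with $j>i$, and they are all plain.*

*Proof.* Every odd letter is paired, so an odd letter in $B$ occupies an open position of its frame. A cell in a light frame has level below $D$. Hence the base of such a cell has fewer than $D$ odd letters in $B$. In particular, $x$ is not a base, and $i$ exists.

A child $z=x+e_p$ lies in the frame of $x$ or in a frame above it, so its frame is light. It has at least $D$ odd letters in $B$, so it is not a base. Thus $z$ lies in the same cell as its parent $x$, and $p$ is the last open position at which $z$ is odd. This means that $p=f_j$ for some $j>i$.

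Conversely, each word $x+e_{f_j}$ with $j>i$ is a child of $x$ by definition. It has the same frame as $x$ and more odd letters in $B$, so it is plain. ∎

Below a plain word, therefore, the group need not be consulted at all. Algorithm 1 uses this. The current word $x$, the parity of its weight and the array $f$ are global. All tests are made on copies of $x$.

**Algorithm 1.** Find $B$, set $x\leftarrow0^n$, and call `Gen()`.

```
procedure Gen()
    if x is plain then
        f[1..h] <- the open positions of the cell of x, in increasing order
        Fast(largest i such that x[f[i]] is odd)
    else
        if |x| is even then Visit()
        for p <- 1 to n do
            if x[p] < q-1 and x+e_p is canonical and par*(x+e_p) = x then
                raise x[p];  Gen();  lower x[p]
        if |x| is odd then Visit()

procedure Fast(i)
    if |x| is even then Visit()
    for j <- i+1 to h do
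        raise x[f[j]];  Fast(j);  lower x[f[j]]
    if |x| is odd then Visit()
```

### 5.2 Analysis

**Lemma 5.2.** *At most $(4n+3)2^{-5D/2}q^n$ canonical words are not plain.*

*Proof.* A uniformly random letter is even with probability at most $2/3$. So the fraction of words with at most $D$ odd letters in $B$ is at most
$$\binom mD(2/3)^{m-D}\le n^D\,2^{-0.58m}\le2^{-0.48m}\le2^{-5D/2}.$$
Here we used $D\log n\le\sqrt n/20\le m/10$.

Every other canonical word that is not plain lies in a heavy frame, or in a frame with a heavy frame above it. Each heavy frame lies above at most $n$ frames, each of at most twice its size. By Lemma 4.2, there are at most $(2n+1)\cdot2\cdot2^{-5D/2}q^n$ such words. ∎

**Theorem 5.3.** *Let $G$ be a permutation group of degree $n$ with $\log|G|\le\sqrt n/(50\log n)$, and let $q\ge2$. The canonical $q$-ary words can be generated as a cyclic 3-Gray code in constant amortized time, using space polynomial in $n$ and $q$. The constant is independent of $n$, $q$ and $G$.*

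*Proof.* By Lemma 5.1, Algorithm 1 traverses $T^*$ in the manner of Lemma 2.2. So it produces a cyclic 3-Gray code.

Every iteration of the loop in `Fast` makes a recursive call, and every call visits one word. The total time spent in `Fast` is therefore $O(N)$.

`Gen` is called only on the root and on children of words that are not plain. By Lemma 5.2, there are at most $2^{-5D/2}n^{O(1)}q^n$ such calls. Apart from its recursive calls, each one compares at most $n$ words with all their images under $G$, and applies Lemma 4.1 to $O(n)$ frames. This takes time $2^{3D/2}n^{O(1)}$. So the total time spent in `Gen` is negligible, as is the time for finding $B$.

The recursion has depth at most $qn$, and all subroutines use polynomial space. ∎

Three steps cannot be replaced by one. There are eight binary charm bracelets of length $6$ with even weight and five with odd weight, whereas single steps would make the parity alternate.

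## 6. Applications

The group defining charm bracelets has order at most $n^2$. It satisfies (2) for all large $n$, and bounded $n$ was dealt with at the start of Section 4. Reversing the order of the alphabet gives the lexicographically smallest representatives, which are the ones used in [8]. This solves the problem posed there.

**Corollary 6.1.** *For all $n$ and $q$, the $q$-ary charm bracelets of length $n$ can be generated as a cyclic 3-Gray code in constant amortized time.*

**Corollary 6.2.** *Each of the following families can be generated in constant amortized time and polynomial space, and the first three as cyclic 3-Gray codes:*

1. *multidimensional necklaces;*
2. *unlabeled $j$-uniform hypergraphs on $v$ vertices, for every fixed $j\ge3$;*
3. *Boolean functions of $v$ variables, up to invertible affine substitution;*
4. *Boolean functions of $v$ variables, up to permutation and negation of the inputs and negation of the output;*
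5. *unlabeled necklaces and unlabeled bracelets over any fixed alphabet.*

*Proof.* In (1), the group has order $n$. In (2), we have $n=\binom vj$ and $\log|G|=O(n^{1/3}\log n)$. In (3) and (4), we have $n=2^v$ and $\log|G|=O(\log^2n)$. In (5), the group has order at most $2n\cdot q!$. Apply Theorem 5.3 to the first three families and Theorem 4.3 to the last two. ∎

Theorem 5.3 also covers nearly all primitive groups. By a theorem of Maróti [15], a primitive group of degree $n$ is of one of three kinds:

- it has order less than $n^{1+\lfloor\log n\rfloor}$;
- it is one of four Mathieu groups;
- it lies between $(A_v)^r$ and $S_v\wr S_r$, acting on $r$-tuples of $j$-subsets of a $v$-set, where $j\le v/2$ and $n=\binom vj^r$.

In the last case $r\log v\le\log n$. If $jr\ge3$, then also $v=O(n^{1/3})$, and so $\log|G|=O(n^{1/3}\log n)$. We obtain the following.

**Corollary 6.3.** *The conclusion of Theorem 5.3 holds for every primitive group, except possibly those of the last kind with $jr\le2$.*

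The exceptions are the natural actions of $A_n$ and $S_n$, whose canonical words are the sorted words, and the actions on graphs and on square matrices. For the last two, $\log|G|=\Theta(\sqrt n\log n)$, which exceeds our bound by a factor of order $\log^2n$.

## 7. Conclusion and Open Problems

We have shown that a bound on the order of a permutation group is enough to generate its orbits on words in constant amortized time, as a Gray code. Charm bracelets are one instance. The proof combines a density argument for critical prefixes with a partition of the canonical words into boxes. For arbitrary groups we obtained polynomial delay, but only with exponential space.

Our results leave the following questions unanswered.

1. Can polynomial delay and polynomial space be achieved together for every permutation group?
2. Does Theorem 5.3 hold for all groups of order at most $2^{\varepsilon n}$, for some $\varepsilon>0$?
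3. Can the Gray code be generated with constant worst-case delay, or with two steps in place of three?
4. Is there a CAT algorithm for charm bracelets with a small constant, or for charm bracelets of fixed content?
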